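# OPTIMAL RATES FOR QUANTILE REGRESSION IN PARTIALLY LINEAR VARYING COEFFICIENT MODELS

Claude

*Autonomous unpublished manuscript*

The constant coefficients of a partially linear varying coefficient quantile model can be estimated at the parametric rate when the varying coefficients are smooth. In this paper, we determine how much smoothness is needed. For longitudinal data with $r$-Hölder nuisance functions and Lipschitz error densities, the minimax rate for the constant coefficients is shown to be
$$n^{-1/2}+n^{-2r/(2r+1)}(\log n)^{-(2r+2)/(2r+1)},\qquad r>0.$$
Uniform root-$n$ estimation is therefore possible if and only if $r\ge 1/2$. The B-spline estimator, known to be asymptotically normal for $r\ge1$, is shown to be so for all $r>1/2$. A bias-corrected estimator attains the minimax rate for $r\le 1/2$ and is asymptotically normal at $r=1/2$. For $r>1/2$, we also remove the usual smoothness condition on the projection of the linear covariates.

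**1. Introduction.** Partially linear varying coefficient (PLVC) models let some covariate effects change over time while the others stay fixed. Suppose that $n$ independent subjects are followed, the $i$th at times $t_{i1},\ldots,t_{im_i}\in[0,1]$. For a fixed $\tau\in(0,1)$, the PLVC quantile model is

$$y_{ij}=x_{ij}'\alpha(t_{ij})+z_{ij}'\beta+e_{ij},\tag{1.1}$$

where $x_{ij}\in\mathbb R^p$, $z_{ij}\in\mathbb R^q$, and $e_{ij}$ has conditional $\tau$th quantile zero. Measurements on the same subject may be arbitrarily dependent.

Wang, Zhu and Zhou [15] fitted (1.1) by B-splines with $k\asymp n^{1/(2r+1)}$ knots, where $r$ is the Hölder smoothness of $\alpha$. Their Theorem 1 gives, for $r\ge1$, the optimal rate for $\hat\alpha$ and the asymptotic normality of $\hat\beta$. For independent data with $x\equiv1$, Chao, Volgushev and Cheng [4] obtained process convergence under conditions that, for splines, require $k=o(n^{1/4})$ and $r>1$. In the same setting, Zhong and Wang [17] state asymptotic normality of a neural network estimator for $r>1/2$. This is the weakest smoothness condition that we have found, and we know of no lower bound for $\beta$ beyond $n^{-1/2}$.

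Related problems suggest that one could go further. In partially linear mean regression, the root-$n$ rate is attainable whenever both nuisance functions have smoothness above $1/4$; see Robins et al. [12] and Newey and Robins [10]. Zhang, Liu and Zhang [16] come close to this range for quantile treatment effects. In panel quantile regression, the fixed effects play the role of our spline coefficients. There, Galvao, Gu and Volgushev [8] proved centered normality under the analogue of $k=o(n^{1/2}/\log n)$. Arellano, Higgins and Weidner [1] and Chiang and Wu [5] allow larger $k$ by removing the bias of order $k/n$, under additional smoothness of the error densities.

In this paper, we show that under the density condition of [15] the threshold is exactly $1/2$, and we find the minimax rate for every $r>0$:

$$\varrho_n=n^{-1/2}+n^{-2r/(2r+1)}(\log n)^{-(2r+2)/(2r+1)}.\tag{1.2}$$

The obstruction is absent from mean regression. An oscillation in the error density can move the quantile, and it cannot be located when $\alpha$ is too rough.

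Section 2 extends Theorem 1 of [15] for the spline estimator itself. Section 3 gives the lower bound and an estimator that attains it. Section 4 treats nonsmooth projections, and Section 5 lists what remains open. All proofs are in the Appendix.

## 2. The spline estimator.

2.1. *Estimation.* Let $\pi(t)$ be the normalized B-spline basis of order $\hbar+1$, with $\hbar\ge0$, on a quasi-uniform partition of $[0,1]$ into $k$ intervals. Put $\Pi=x\otimes\pi(t)$, $\psi(u)=\tau-1(u<0)$ and $\rho_\tau(u)=u\psi(u)$. The estimator of [15] is any minimizer $(\hat\theta,\hat\beta)$ of

$$\sum_{i,j}\rho_\tau(y_{ij}-\Pi_{ij}'\theta-z_{ij}'\beta),\tag{2.1}$$

and $\hat\alpha$ is the vector of splines with coefficients $\hat\theta$.

2.2. *Large sample properties.* The subjects are i.i.d., with $m_i$ possibly random. For a function $g$ of one measurement $O=(y,x,z,t)$, write
$$\mathbb P_ng=n^{-1}\sum_{i,j}g(O_{ij}),\qquad \mathbb Pg=E\sum_jg(O_{1j}).$$
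Conditional distributions, including the quantile in (1.1), refer to the pooled law $\mathbb P/Em_1$. Let $F(\cdot)$ and $f(\cdot)$ be the distribution function and density of $e$ given $(x,z,t)$, and write $f=f(0)$. Define

$$Q^*(t)=E(fzx'\mid t)E(fxx'\mid t)^{-1},\qquad \phi^*=Q^*(t)x,\qquad v=z-\phi^*,$$
$$K=\mathbb Pfvv',\qquad \Lambda=\operatorname{Cov}\Big\{\sum_jv_{1j}\psi(e_{1j})\Big\}.$$

Thus $E(fvx'\mid t)=0$.

Fix a constant $\lambda$, and write $r=r_0+r_1$ with $r_0$ an integer and $0<r_1\le1$. The class $\mathcal H_r$ consists of the functions whose derivatives of orders $0,\ldots,r_0$ are bounded by $\lambda$, the last being $r_1$-Hölder with constant $\lambda$. We use $|\cdot|$ for the maximum norm and make the following assumptions.

A1 The components of $\alpha$ belong to $\mathcal H_r$.

A2 The density of $t$ lies in $[1/\lambda,\lambda]$, and $E(xx'\mid t)\succeq I_p/\lambda$.

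A3 $1\le m_i\le\lambda$.

A4 $f(\cdot)\le\lambda$, $f(0)\ge1/\lambda$, and $f(\cdot)$ is $\lambda$-Lipschitz on $[-1/\lambda,1/\lambda]$.

A5 $|x|\le\lambda$ and $|z|\le\lambda$.

A6 The eigenvalues of $K$ and $\Lambda$ are at least $1/\lambda$.

A7 The entries of $Q^*$ belong to $\mathcal H_r$.

These are the conditions of [15], with $r\ge1$ dropped and the boundedness and nondegeneracy of the covariates made explicit. Assumption A7 is implicit there, because $\phi^*$ is defined as a minimizer over functions with coefficients in $\mathcal H_r$.

Let $\mathcal P_r^0$ be the class of laws satisfying A1–A6, and let $\mathcal P_r$ be the subclass satisfying A7. Unless stated otherwise, stochastic orders and limits are uniform over the class in question. Put $L=\log n$, $\eta=kL/n$ and $\delta_k=k^{-r}+\eta^{1/2}$. Let $\phi_k$ be the $f$-weighted projection of $z$ onto the span of $\Pi$, and let $b_k^2=\mathbb P|\phi^*-\phi_k|^2$.

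THEOREM 1. *Let $0<r\le\hbar+1$, $k\to\infty$ and $kL^3/n\to0$. Under A1–A6, we have $\sup_t|\hat\alpha-\alpha|+|\hat\beta-\beta|\le C\delta_k$ with probability tending to one. Moreover,*

$$\mathbb P_n|\hat\alpha-\alpha|^2=O_p(k^{-2r}+k/n),\tag{2.2}$$

$$\hat\beta-\beta=K^{-1}\mathbb P_nv\psi(e)+O_p\{\eta+k^{-2r}+b_k(k^{-r}+n^{-1/2})+(\delta_k/n)^{1/2}\}.\tag{2.3}$$

*If A7 also holds and $n^{1/(4r)}\ll k\ll n^{1/2}/L$, then*

$$n^{1/2}\Lambda^{-1/2}K(\hat\beta-\beta)\to N(0,I_q).\tag{2.4}$$

With $k\asymp n^{1/(2r+1)}$, the rate conclusion of [15] thus holds for all $r>0$, and its normality conclusion holds for all $r>1/2$. For comparison, the sup-norm rates of Cattaneo, Feng and Shigida [3], which are also uniform in $\tau$, require $k^2/n\to0$ up to logarithms for overlapping bases.

REMARK 1. Theorem 1 extends to independent subjects that are not identically distributed, as in [15], provided that A4 holds for each measurement. The proof is unchanged when $\mathbb P$ and $\Lambda$ are averaged over subjects.

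## 3. The optimal rate for the nonvarying coefficients.

From now on, $\delta=(L/n)^{r/(2r+1)}$, so that $\varrho_n=n^{-1/2}+(\delta/L)^2$.

3.1. *Lower bound.*

THEOREM 2. *For every $r>0$, there are constants $\lambda_0$ and $c>0$, depending on $\tau,p,q,r$, such that for $\lambda\ge\lambda_0$,*
$$\liminf_{n\to\infty}\ \inf_{\check\beta}\ \sup_{P\in\mathcal P_r}P(|\check\beta-\beta|\ge c\varrho_n)\ge1/4,$$
*where the infimum is over all estimators. The bound already holds for $m_i\equiv1$, uniform $t$, and constant $Q^*$.*

The proof adds to the error density an oscillation of height and wavelength $w\asymp\delta/L$, which moves the quantile by about $w^2$. Reversing the sign of the oscillation amounts to shifting its phase by half a period, and the uncertainty about $\alpha$ hides that shift. To handle the continuity of $\alpha$, we erase most of the phase information at random, an idea taken from information percolation [11].

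3.2. *A bias-corrected estimator.* Let $r\le1/2$. With $k\asymp\delta^{-1/r}$, Theorem 1 gives the rate $\delta^2$, which exceeds the second term of $\varrho_n$ by a factor of $L^2$. We remove this factor by correcting the score for the error in a pilot estimate of $\alpha$.

The construction combines three existing ideas:

- corrected scores, as in Stefanski [14];
- approximation of a nonsmooth functional by polynomials of logarithmic degree, as in Lepski, Nemirovski and Spokoiny [9] and Cai and Low [2];
- lower degrees at finer resolutions, in the spirit of [12].

Split the subjects into four equal parts $\mathcal A,\mathcal A',\mathcal B,\mathcal C$, discarding any remainder. Put $k_0=\lceil\delta^{-1/r}\rceil$ and $k_j=2^jk_0$ for $0\le j\le J$, where $J$ is the least integer with $2^{Jr}\ge L^3$. Level $j$ is the partition of $[0,1]$ into $k_j$ equal intervals.

For a set $S$ of subjects, let $\mathbb P_S$ be the analogue of $\mathbb P_n$. For $t$ in a level-$j$ interval $I$, put
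$$\mathbb P_{S,j}g(t)=k_j\mathbb P_S(g1_I),\qquad \mathbb P_jg(t)=k_j\mathbb P(g1_I),$$
where $1_I$ indicates that the measurement time lies in $I$. Inverses of singular matrices are set to zero.

*Step 1.* On $\mathcal A$, minimize (2.1) with $\hbar=0$ at level 0 to obtain $(\tilde\alpha,\tilde\beta)$. Put $\tilde e=y-x'\tilde\alpha(t)-z'\tilde\beta$ and $\kappa_h=1(|\tilde e|\le h)/(2h)$. With $h=\delta^{2/3}$, let
$$\hat H_j=\mathbb P_{\mathcal A',j}(\kappa_hxx'),\qquad \hat v=z-\mathbb P_{\mathcal A',0}(\kappa_hzx')\hat H_0^{-1}x.$$

*Step 2.* For $S\subset\mathcal B$, estimate $u=\alpha-\tilde\alpha$ by $\hat u_{j,S}=\hat H_j^{-1}\mathbb P_{S,j}\{x\psi(\tilde e)\}$, and set $\hat u_{-1,S}=0$. Let $D=\lceil c_0L\rceil$ and $D_j=\lceil2^{-jr/4}D\rceil$. Divide $\mathcal B$ into equal groups $S_{jl}$, for $0\le j\le J$ and $1\le l\le D_j$. Put $Y_{jl}=x'(\hat u_{j,S_{jl}}-\hat u_{j-1,S_{jl}})(t)$ and

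$$\hat E(\omega)=\prod_{j=0}^J\sum_{d=0}^{D_j}\frac{(\mathrm i\omega)^d}{d!}Y_{j1}\cdots Y_{jd}.\tag{3.1}$$

This is a nearly unbiased estimator of $\exp\{\mathrm i\omega x'u(t)\}$.

*Step 3.* Let $a=A\delta$ and $\vartheta(\xi)=\pi(\xi+a)/(2a)$. Put $\varpi_m=\min(1,2-m/D)$ and $\hat s_m=\operatorname{Im}\{\mathrm i^m\hat E(m\pi/(2a))\}$. The corrected score is $\Psi=\psi(\tilde e)$ if $|\tilde e|\ge a$, and otherwise

$$\Psi=\tau-\frac12-\frac{x'\hat u_{J,\mathcal B}(t)}{2a}-\frac2\pi\sum_{m=1}^{2D}\frac{\varpi_m}{m}\cos\{m\vartheta(\tilde e)\}\,\hat s_m.\tag{3.2}$$

Compute

$$\tilde\beta+\hat K^{-1}\mathbb P_{\mathcal C}(\hat v\Psi),\qquad \hat K=\mathbb P_{\mathcal C}(\kappa_\delta\hat vz').\tag{3.3}$$

The estimator $\hat\beta^\dagger$ is the average of (3.3) over the cyclic permutations of the four parts.

THEOREM 3. *Assume A1–A7 with $0<r\le1/2$. If $A$ is large enough and $c_0>0$ is small enough, depending only on $\tau,p,q,r,\lambda$, then*
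$$\hat\beta^\dagger-\beta=K^{-1}\mathbb P_nv\psi(e)+O_p\{(\delta/L)^2\}+o_p(n^{-1/2}).$$

At $r=1/2$, we have $(\delta/L)^2=n^{-1/2}L^{-3/2}$. Theorems 1–3 therefore give the following result.

COROLLARY 1. *Let $r>0$ and $\lambda\ge\lambda_0$. The minimax rate for $\beta$ over $\mathcal P_r$ is $\varrho_n$. An estimator satisfying (2.4) uniformly over $\mathcal P_r$ exists if and only if $r\ge1/2$.*

## 4. Nonsmooth projections.

Assumption A7 restricts how the error density and the covariate distribution vary with time. For $r>1/2$, it can be avoided by orthogonalizing $z$ at several resolutions, from fine to coarse. Since $\mathcal H_r\subset\mathcal H_1$ for $r>1$, we may take $r\le1$.

Keep $k_0$ and the pilot fit of Section 3.2, but now let $k_j=N^jk_0$ with $N=\lceil n^{(2r-1)/8}\rceil$. Let $J$ be the least integer with $k_J\ge Ln^{1/(2r)}$, and put $h_j=(k_jL/n)^{1/2}$. Then $J$ is bounded and $h_J\to0$.

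Split the subjects into equal parts $\mathcal A,S_0,\ldots,S_J,\mathcal C$. Starting from $\hat v_{J+1}=z$, define for $j=J,\ldots,0$,

$$\hat v_j=\hat v_{j+1}-\hat G_j\hat H_j^{-1}x,\qquad \hat G_j=\mathbb P_{S_j,j}(\kappa_{h_j}\hat v_{j+1}x'),\qquad \hat H_j=\mathbb P_{S_j,j}(\kappa_{h_j}xx').$$

Let $\hat\beta^\ddagger$ be the cyclic average of (3.3) with $\hat v=\hat v_0$ and $\Psi=\psi(\tilde e)$.

THEOREM 4. *If $r>1/2$, then $\hat\beta^\ddagger-\beta=O_p(n^{-1/2})$ uniformly over $\mathcal P_r^0$, and $\hat\beta^\ddagger$ satisfies (2.4) under each fixed law in $\mathcal P_r^0$.*

The statement in [17] also lists no analogue of A7. Theorem 4 covers varying coefficients and dependent measurements, and its rate is uniform over the class.

**5. Discussion.** We have determined the minimax rate for $\beta$ under the conditions of [15], including its logarithmic factor. The estimators in Sections 3 and 4 are theoretical constructions. They depend on $r$, the first also depends on $\lambda$, and we have not studied them numerically.

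Two questions remain open. First, the lower bound is a minimax statement that uses densities with bounded but rapidly oscillating derivatives. A bound on higher derivatives may lower the threshold, as [1, 5] suggest. Second, Theorem 2 applies to the larger class $\mathcal P_r^0$, but we do not know the exact rate over that class when $r\le1/2$.

## APPENDIX

Throughout, $n$ is large, and $C$ denotes constants depending only on $\tau,p,q,r,\lambda$ and the spline parameters. "With high probability" means with probability tending to one uniformly. By A3 and Bernstein's inequality, if $|g|\le B$, then

$$|(\mathbb P_n-\mathbb P)g|\le C\{(L\,\mathbb Pg^2/n)^{1/2}+BL/n\}\tag{A.1}$$

outside an event of probability at most any prescribed power of $1/n$. By A4, for $|\xi|\le1/\lambda$,

$$E\{\psi(e-\xi)\mid x,z,t\}=\tau-F(\xi)=-f\xi+O(\xi^2).\tag{A.2}$$

LEMMA 1. *Let $I$ be an interval of length of order $1/k$, and let $\eta\le1$. Let $g$, $R$ and $w$ be bounded functions of $(x,z,t)$, with $w$ of bounded dimension, and put $\Delta_\gamma=R+w'\gamma$. With probability at least $1-n^{-5}$, for all $|\gamma|,|\tilde\gamma|\le1$,*
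$$k\mathbb P_n1_I\le C,\qquad k\mathbb P_n1_I1(e=\Delta_\gamma)\le C\eta,\qquad k|(\mathbb P_n-\mathbb P)g1_I\psi(e-\Delta_\gamma)|\le C\eta^{1/2},$$
$$k|(\mathbb P_n-\mathbb P)g1_I\{\psi(e-\Delta_\gamma)-\psi(e-\Delta_{\tilde\gamma})\}|\le C\{(\eta|\gamma-\tilde\gamma|)^{1/2}+\eta\}.$$

PROOF. The last function has second moment at most $C|\gamma-\tilde\gamma|/k$, and the others have second moment at most $C/k$. Apply (A.1) on a grid of mesh $1/n$, which has polynomially many points.

Rounding $\gamma$ to a grid point $\gamma^0$ changes $1_I\psi(e-\Delta_\gamma)$ by at most $1_I1(|e-\Delta_{\gamma^0}|\le C/n)$. This function also dominates $1_I1(e=\Delta_\gamma)$. By (A.1), its empirical mean is at most $CL/n=C\eta/k$ at every grid point. □

LEMMA 2. *Let $I_1,\ldots,I_k$ be disjoint intervals, each visited by a given subject with probability at most $1/2$. If $R_l$ is square integrable and depends only on the measurements in $I_l$ and their subject labels, then $\operatorname{Var}\sum_lR_l\le3\lambda\sum_l\operatorname{Var}R_l$.*

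PROOF. Reveal the subjects one at a time, and let $M_{il}$ be the $i$th martingale difference of $R_l$. Condition on the first $i-1$ subjects. Then $M_{il}$ equals a constant $d_l$ whenever subject $i$ misses $I_l$, so $d_l^2\le2EM_{il}^2$. At most $\lambda$ of the variables $M_{il}-d_l$ are nonzero. Hence
$$E\Big(\sum_lM_{il}\Big)^2\le E\Big\{\sum_l(M_{il}-d_l)\Big\}^2\le\lambda\sum_l(EM_{il}^2+d_l^2)\le3\lambda\sum_lEM_{il}^2.$$
Take expectations and sum over $i$. □

PROOF OF THEOREM 1. *Step 1. Reparametrization.* We use two facts about B-splines [13, Chapters 4 and 6]. First, $\int(\pi'\theta)^2\asymp k^{-1}\sum_l\theta_l^2$. Second, each function in $\mathcal H_r$ is uniformly within $Ck^{-r}$ of a spline. Let $\theta_0$ be the coefficients of such an approximation to $\alpha$, and put $R=\Pi'\theta_0-x'\alpha(t)$.

With its coordinates ordered by knot, $H=k\mathbb Pf\Pi\Pi'$ is banded and has eigenvalues in $[1/C,C]$. The inverse of such a matrix has entries that decay geometrically away from the diagonal, with constants depending only on the bandwidth and the eigenvalue bounds [6]. Thus $H^{-1}$ has bounded absolute row sums.

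It follows that $\phi_k=M\Pi$, where $M=k\mathbb P(fz\Pi')H^{-1}$ has bounded entries. Therefore $v_k=z-\phi_k$ is bounded, $\mathbb Pfv_k\Pi'=0$, and $K_k=\mathbb Pfv_kv_k'$ satisfies $K_k\succeq K$ and $K_k-K=O(b_k^2)$.

The residual at a trial value $(\theta,\beta^\circ)$ is $e-\Delta_\gamma$, where
$$\Delta_\gamma=R+\Pi'\gamma_1+v_k'\gamma_2,\qquad\gamma_2=\beta^\circ-\beta,\qquad\gamma_1=\theta-\theta_0+M'\gamma_2.$$
Put $W=(k\Pi',v_k')'$, $\Gamma=\operatorname{diag}(H,K_k)$ and $S(\gamma)=\mathbb P_nW\psi(e-\Delta_\gamma)$. Then $\mathbb PfW(\Delta_\gamma-R)=\Gamma\gamma$, and each coordinate of $W$ has bounded absolute mean.

On each knot interval, $\Delta_\gamma$ involves boundedly many coordinates of $\gamma$. Sum the bounds of Lemma 1 over the intervals and use A4. This gives an event $\mathcal E$ of probability $1-O(n^{-4})$ on which, for all sufficiently small $|\gamma|$ and $|\tilde\gamma|$,

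$$|S(\gamma)+\Gamma\gamma|\le C(\delta_k+|\gamma|^2),\tag{A.3}$$

$$|S(\gamma)-S(\tilde\gamma)+\Gamma(\gamma-\tilde\gamma)|\le C\{(\eta d)^{1/2}+\eta+d(k^{-r}+|\gamma|+|\tilde\gamma|)\},\tag{A.4}$$

where $d=|\gamma-\tilde\gamma|$.

*Step 2. Localization and stability.* Delete a set $T$ of at most two subjects from (2.1). Let $S_T(\gamma)$ be the negative subdifferential of the resulting objective, divided by $n$, with its spline coordinates multiplied by $k$. On $\mathcal E$, every element of $S_T(\gamma)$ is within $C\eta$ of $S(\gamma)$, because only zero residuals and deleted subjects contribute to the difference.

Choose a small constant $c_1$. By (A.3), every element of $\gamma+\Gamma^{-1}S_T(\gamma)$ has norm at most $C\delta_k+|\gamma|/4$ when $|\gamma|\le c_1$. This correspondence maps the box $|\gamma|\le c_1$ into itself, and it has a closed graph and nonempty convex values. Kakutani's theorem gives a fixed point, which is a minimizer.

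The same bound shows that every minimizer in the box has $|\gamma|\le C\delta_k<c_1$. The set of minimizers is convex, so all minimizers satisfy this bound. This proves the first assertion of the theorem.

Now take two minimizers, possibly for different deleted sets. By (A.4), their distance $d$ satisfies $d\le C\{(\eta d)^{1/2}+\eta+\delta_kd\}$. Thus, on $\mathcal E$,

$$d\le C\eta.\tag{A.5}$$

Let $\hat\gamma$ be the full-sample minimizer. By (A.4) with $\tilde\gamma=0$,
$$|\hat\gamma-\Gamma^{-1}S(0)|^2\le C(\eta\delta_k+\delta_k^4)\le C(k^{-2r}+k/n).$$
Each coordinate of $S(0)$ has mean $O(k^{-r})$ and variance $O(k/n)$. Hence the average squared entry of $\hat\theta-\theta_0$ is $O_p(k^{-2r}+k/n)$. Since $k\mathbb P_n1_I\le C$ for every knot interval, (2.2) follows.

*Step 3. The remainder.* Let $g_\gamma=v_k\{\psi(e-\Delta_\gamma)-\psi(e)\}$. We claim that

$$(\mathbb P_n-\mathbb P)g_{\hat\gamma}=O_p\{\eta+(\delta_k/n)^{1/2}\}.\tag{A.6}$$

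We use a leave-out argument; compare [8] for panel data. Fix a coordinate, and let $Z_i(\gamma)$ be $\sum_jg_\gamma(O_{ij})$ minus its expectation. Let $\hat\gamma^i$ and $\hat\gamma^{il}$ be minimizers computed without the indicated subjects. Truncate their coordinates at $\pm C\delta_k$, which changes nothing on $\mathcal E$.

If $|\gamma-\tilde\gamma|\le C\eta$, then
$$|Z_i(\gamma)-Z_i(\tilde\gamma)|\le V_i(\tilde\gamma):=C\eta+C\sum_j1\{|e_{ij}-\Delta_{\tilde\gamma}(O_{ij})|\le C\eta\},$$
and $EV_i(\tilde\gamma)\le C\eta$ for fixed $\tilde\gamma$. By (A.5), $\sum_iZ_i(\hat\gamma)=\sum_iZ_i(\hat\gamma^i)+O_p(n\eta)$. Also $EZ_i(\hat\gamma^i)^2\le C\delta_k$.

For $i\ne l$, each $Z_i(\gamma)$ is centered given the other subjects. Therefore
$$EZ_i(\hat\gamma^i)Z_l(\hat\gamma^l)=E\big[\{Z_i(\hat\gamma^i)-Z_i(\hat\gamma^{il})\}\{Z_l(\hat\gamma^l)-Z_l(\hat\gamma^{il})\}\big].$$
By (A.5), the right side is at most $EV_i(\hat\gamma^{il})V_l(\hat\gamma^{il})+Cn^{-4}$ in absolute value. This is $O(\eta^2)$, since subjects $i$ and $l$ and $\hat\gamma^{il}$ are independent. Hence $E\{\sum_iZ_i(\hat\gamma^i)\}^2\le C(n\delta_k+n^2\eta^2)$, which proves (A.6).

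The first-order condition gives $\mathbb P_nv_k\psi(e)+\mathbb P_ng_{\hat\gamma}=O(\eta)$ on $\mathcal E$. By (A.2),
$$\mathbb Pg_{\hat\gamma}=-K_k(\hat\beta-\beta)-\mathbb Pfv_kR+O(\delta_k^2).$$
Since $E(fvx'\mid t)=0$, we have $\mathbb Pfv_kR=\mathbb Pf(\phi^*-\phi_k)R=O(b_kk^{-r})$. Finally, $\mathbb P_n(v_k-v)\psi(e)=O_p(b_kn^{-1/2})$. Together these give (2.3).

Under A7, $b_k=O(k^{-r})$, and (2.4) follows from the central limit theorem for bounded summands. □

PROOF OF THEOREM 2. Take $m_i=1$, $t$ uniform, and the first component of $x$ equal to one. Let all other covariates be independent random signs. Set every coefficient except $\alpha_1$ and $\beta_1$ to zero, and write $z$ for $z_1$. The remaining covariates carry no information and are suppressed.

Let $\varphi$ be the normal density with variance one and $\tau$th quantile zero. The two models with $\alpha=0$, $e\sim\varphi$ and $\beta_1=\pm cn^{-1/2}$ have Kullback–Leibler divergence $2c^2$. This proves the theorem for $r\ge1/2$, so assume $r<1/2$.

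*Step 1. The hypotheses.* Let $\nu$ be a fixed integer with $n\delta^{\nu/6}\to0$, and put
$$k=\lfloor\delta^{-1/r}\rfloor,\qquad\sigma^2=k/n,\qquad w^2=\frac{\sigma^2}{4(3\nu+5)L}.$$
Then $\sigma^2\le\delta^2/L$ and $w\asymp\delta/L$. Let $g=\sum_{l=0}^k\xi_lB_l$, where $B_l$ is the piecewise linear hat function at $l/k$ and the $\xi_l$ are i.i.d. $N(0,\sigma^2)$. With high probability, $\max_l|\xi_l|\le2\delta$. Call such a $g$ admissible; it satisfies $|g(t)-g(t')|\le4|t-t'|^r$.

Fix a smooth function $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. For $s=\pm1$, let $\bar P_{g,s}$ be the law under which $t$ is uniform, $y-g(t)\sim\varphi$ independently of $t$, and $z$ is a sign with

$$E(z\mid t,y)=\mu(t,y):=sw\,\chi(y/\sqrt\delta)\sin\{(y-g(t))/w\}.\tag{A.7}$$

For admissible $g$, a negligible modification of this law belongs to $\mathcal P_r$. To construct it, put
$$\varphi_t(u)=\varphi(u)\chi\{(u+g(t))/\sqrt\delta\}\sin(u/w),\qquad a_0=\int_{-\infty}^0\varphi(u)\sin(u/w)\,du.$$
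Integration by parts gives $a_0=-w\varphi(0)+O(w^2)$. Define $P_{g,s}$ by letting $z$ be a random sign independent of $t$, and giving $y-g(t)$ the conditional density

$$\varphi(u)+zsw\{\varphi_t(u)+c_-(t)1_{[-2,-1]}(u)+c_+(t)1_{[1,2]}(u)\}.\tag{A.8}$$

Here $c_\pm(t)$ are chosen so that the braces integrate to $a_0$ over $u<0$ and to $-a_0$ over $u>0$.

The function $1-\chi\{(u+g(t))/\sqrt\delta\}$ vanishes for $|u|\le\sqrt\delta/2$, and $\int\varphi(u)\sin(u/w)\,du$ is exponentially small. Repeated integration by parts thus gives $c_\pm=O\{(w/\sqrt\delta)^l\}$ for every fixed $l$. Hence (A.8) is a density, and $P_{g,s}$ is within $O(n^{-2})$ of $\bar P_{g,s}$ in total variation.

For $|u|\le\sqrt\delta/2$, the distribution function of (A.8) is
$$\int_{-\infty}^u\varphi(u')\{1+zsw\sin(u'/w)\}\,du',$$
which depends on neither $g$ nor $t$. Its $\tau$th quantile is $u_{zs}$, where $u_{\pm1}=\pm w^2\{1+o(1)\}$. So (1.1) holds exactly, with
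$$\alpha_1=g+(u_1+u_{-1})/2,\qquad\beta_1=s(u_1-u_{-1})/2=sw^2\{1+o(1)\}.$$

The density (A.8) is bounded and has a bounded derivative on $(-1,1)$. Its value at the quantile depends only on $zs$ and tends to $\varphi(0)$. Therefore $Q^*$ is constant, $K\to\varphi(0)I_q$, and $\Lambda\to\tau(1-\tau)I_q$. Thus $P_{g,s}\in\mathcal P_r$ for $\lambda\ge\lambda_0$.

By Le Cam's method, it suffices to show that the mixtures of $\bar P_{g,1}^{\otimes n}$ and $\bar P_{g,-1}^{\otimes n}$ over $g$ are at total variation distance $o(1)$.

*Step 2. Erasure.* With high probability, each of the $k$ knot intervals contains at most $2n/k$ observations, and at most $4\sqrt\delta\,n/k$ of them have $|y_i|\le2\sqrt\delta$. Work on this event, and write $\mu_i=\mu(t_i,y_i)$. Then $\sum_{t_i\in I}\mu_i^2\le\sqrt\delta$ for every interval $I$.

Given $g$, $s$ and all $(t_i,y_i)$, the signs in different intervals are independent. Those in $I$ have density $\ell_I=\prod_{t_i\in I}(1+z_i\mu_i)$ with respect to the uniform law $P_0$. Put $\epsilon=\delta^{1/6}$. Since $\log\ell_I\ge\sum z_i\mu_i-\sum\mu_i^2$, Hoeffding's inequality gives
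$$E_0(1-\epsilon-\ell_I)_+\le P_0(\ell_I<1-\epsilon)\le\exp(-\delta^{-1/6}/8).$$

Let $\ell_I^\circ$ be the probability density proportional to $(\ell_I-1+\epsilon)_+$. Then
$$E_0|1-\epsilon+\epsilon\ell_I^\circ-\ell_I|\le2\exp(-\delta^{-1/6}/8).$$
At a total variation cost of $o(1)$, we may therefore generate the signs as follows. Each interval is independently declared open with probability $\epsilon$. Its signs are drawn from $\ell_I^\circ$ if it is open, and from $P_0$ otherwise. Since $k\epsilon^\nu\to0$, with high probability no run of consecutive open intervals is longer than $\nu$.

*Step 3. The phases are nearly uniform.* Identify each maximal run $\mathcal R$ with its set of knots, including both endpoints. These sets are disjoint. Let $\zeta_{\mathcal R}$ be the value of $g$ at the first knot of $\mathcal R$. Let $\mathcal F$ be generated by

- all $(t_i,y_i)$ and the set of open intervals;
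- the $\xi_l$ at knots outside the runs;
- the differences $\xi_l-\zeta_{\mathcal R}$ for $l\in\mathcal R$.

The law of these variables does not depend on $s$. By (A.7), given $\mathcal F$, the law of the signs depends on $(g,s)$ only through the numbers $s\exp(\mathrm i\zeta_{\mathcal R}/w)$.

Put $B_{\mathcal R}=\sum_{l\in\mathcal R}B_l$. Given $\mathcal F$, the vector $(\zeta_{\mathcal R})$ is Gaussian, with precision matrix
$$\sigma^{-2}(\#\mathcal R)1(\mathcal R=\mathcal R')+\sum_iB_{\mathcal R}(t_i)B_{\mathcal R'}(t_i).$$
The entries are nonnegative. Since $\sum_{\mathcal R'}B_{\mathcal R'}\le1$, each row sum is at most
$$(\nu+1)\sigma^{-2}+2(\nu+2)n/k=(3\nu+5)\sigma^{-2}.$$
The conditional covariance is therefore at least $4Lw^2$ times the identity. Consequently, $(\zeta_{\mathcal R}/w)$ is distributed as the sum of a vector of i.i.d. $N(0,4L)$ variables and an independent vector.

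By its Fourier series, the $N(0,4L)$ law modulo $2\pi$ is within $2\sum_{m\ge1}e^{-2Lm^2}\le3n^{-2}$ of the uniform law in total variation. So, for either value of $s$, the numbers $s\exp(\mathrm i\zeta_{\mathcal R}/w)$ are jointly within $3kn^{-2}$ of independent uniform points on the circle. The two mixtures are thus at distance $o(1)$. As $w^2\asymp\varrho_n$, the theorem follows. □

*Preliminaries for Theorems 3 and 4.* Put $u=\alpha-\tilde\alpha$, $b=\beta-\tilde\beta$ and $U=x'u(t)$, so that $\tilde e=e+U+z'b$. By Theorem 1, we may condition on $\mathcal A$ and assume $\sup_t|u|+|b|\le C\delta$. Define
$$H_j=\mathbb P_j(fxx'),\qquad u_j=H_j^{-1}\mathbb P_j(fxx'u),\qquad\bar v_j=z-\mathbb P_j(fzx')H_j^{-1}x.$$
The eigenvalues of $H_j$ lie in $[1/C,C]$. Since $\tilde\alpha$ is constant on each interval,

$$|u_j-u|\le Ck_j^{-r},\qquad\text{and under A7,}\quad|\bar v_j-v|\le Ck_j^{-r}.\tag{A.9}$$

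Let $S$ be a part other than $\mathcal A$, and let $g$ be a bounded function of the covariates that does not depend on $S$. Suppose that $\delta\le h\to0$ and $k_jL/(nh)\to0$. By A4 and (A.1), with high probability and uniformly in $t$,

$$\mathbb P_j(\kappa_hg)=\mathbb P_j(fg)+O(h),\qquad|(\mathbb P_{S,j}-\mathbb P_j)\kappa_hg|\le C\{k_jL/(nh)\}^{1/2}.\tag{A.10}$$

Similarly, for bounded $\hat v$, we have $\hat K=\mathbb Pf\hat vz'+O_p(\delta)$, because $(n\delta)^{-1/2}\le\delta$. When $\hat K$ is invertible, the error of (3.3) is therefore

$$\hat K^{-1}\{\mathbb P_{\mathcal C}(\hat v\Psi)-(\mathbb Pf\hat vz')b+O_p(\delta|b|)\}.\tag{A.11}$$

PROOF OF THEOREM 3. Write $\tilde O$ for bounds that hold up to a power of $L$, and note that $2^J=\tilde O(1)$. By (2.3), (A.9) and (A.10), we may condition on $\mathcal A$ and $\mathcal A'$ and assume that
$$|b|\le L\delta^2,\qquad\hat H_j-H_j=\tilde O(\delta^{2/3}),\qquad\hat v-v=O(\delta^{2/3}).$$
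Below, $E_{\mathcal B}$ and $\|\cdot\|_2$ refer to the randomness in $\mathcal B$, with $(x,z,t)$ fixed.

*Step 1. Moments of $\hat s_m$.* By (A.2),

$$\bar u_j:=E_{\mathcal B}\hat u_{j,S}=\hat H_j^{-1}\{H_ju_j+\tilde O(\delta^2)\}=u_j+\tilde O(\delta^{5/3}).\tag{A.12}$$

Each group $S_{jl}$ has at least $n/(CL)$ subjects, so $\hat u_{j,S_{jl}}(t)$ has variance $O(k_jL/n)=O(2^j\delta^2)$. The same bound holds for $\hat u_{j-1,S_{jl}}(t)$. Hence
$$|E_{\mathcal B}Y_{jl}|\le C2^{-jr}\delta,\qquad\|Y_{jl}\|_2\le C2^{j/2}\delta.$$
Choose $A$ so large that $|U|+|z'b|<a$ and, for all $|\omega|\le\pi D/a$,
$$|\omega E_{\mathcal B}Y_{jl}|\le e^{-2}D_j,\qquad\|\omega Y_{jl}\|_2\le2^{j/2}D\le2^jD_j.$$
From here on, constants may depend on $A$ and $c_0$ unless we say otherwise.

The $Y_{jl}$ are independent. The mean of the $j$th factor in (3.1) is thus the Taylor polynomial of degree $D_j$ of $\exp(\mathrm i\omega E_{\mathcal B}Y_{j1})$, and its error is at most $e^{-D_j}$. Since $D_j\ge L^{1/4}/C$ and $|\bar u_J-u|\le C\delta L^{-3}$, we obtain $E_{\mathcal B}\hat E(\omega)=e^{\mathrm i\omega U}+O(L^{-2})$.

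The $j$th factor has $L_2$ norm at most
$$\sum_{d\le D_j}(2^jD_j)^d/d!\le(2^je)^{D_j}.$$
Also $\sum_j(j+1)D_j\le C_rD+(J+1)^2$, where $C_r$ depends only on $r$. For small enough $c_0$, it follows that for all $m\le2D$,

$$E_{\mathcal B}\hat s_m=\sin\{m\vartheta(U)\}+O(L^{-2}),\qquad\|\hat s_m\|_2\le n^{r/10}.\tag{A.13}$$

*Step 2. Bias.* For $|\xi|\le a$, let $\Phi(\xi)=\tau-F(\xi-U-z'b)$, the conditional mean of $\psi(\tilde e-\xi)$ given the covariates. Let $\ell$ be the linear interpolant of $\Phi$ at $\pm a$. Its slope is $\dot\ell=-f+O(\delta)$. Let $c_m$ be the sine coefficients of $\Phi-\ell$ as a function of $\vartheta\in[0,\pi]$.

The odd $2\pi$-periodic extension of $\Phi-\ell$ has a derivative with Lipschitz constant $O(\delta^2)$, so $|c_m|\le C\delta^2/m^2$. For a periodic function whose derivative is $M$-Lipschitz, the de la Vallée Poussin sum, which has multipliers $\varpi_m$, has uniform error at most $CM/D^2$ [7, Chapters 7 and 9]. Therefore

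$$\ell(U)+\sum_{m\le2D}\varpi_mc_m\sin\{m\vartheta(U)\}=\Phi(U)+O(\delta^2/L^2).\tag{A.14}$$

Now apply the same linear operations to $\xi\mapsto\psi(\tilde e-\xi)$. If $|\tilde e|>a$, this function is constant. If $|\tilde e|<a$, its interpolant is $\tau-1/2-\xi/(2a)$. The remainder is $\vartheta/\pi-1\{\vartheta>\vartheta(\tilde e)\}$, whose sine coefficients are $-2\cos\{m\vartheta(\tilde e)\}/(\pi m)$. Comparison with (3.2) shows that

$$E(\Psi\mid x,z,t,\mathcal B)=\ell(x'\hat u_{J,\mathcal B})+\sum_{m\le2D}\varpi_mc_m\hat s_m.\tag{A.15}$$

By (A.2), $\Phi(U)=fz'b+O(|b|^2)$. By (A.13) and (A.14), the mean of (A.15) over $\mathcal B$ is then
$$fz'b-fx'(\bar u_J-u)+O(\delta^2/L^2).$$

To bound the contribution of the middle term, write
$$\mathbb Pf\hat vx'(\bar u_J-u)=\mathbb Pf(\hat v-v)x'(\bar u_J-u_J)+\mathbb Pf(\bar v_J-v)x'(u_J-u).$$
This identity uses $E(fvx'\mid t)=0$, the relation $\mathbb P_J\{fxx'(u_J-u)\}=0$, and the fact that $\hat v-\bar v_J$ is a level-$J$ step function times $x$. By (A.12) and (A.9), the two terms are $\tilde O(\delta^{7/3})$ and $O(\delta^2L^{-6})$. Thus

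$$E_{\mathcal B}\mathbb P(\hat v\Psi)=(\mathbb Pf\hat vz')b+O(\delta^2/L^2).\tag{A.16}$$

*Step 3. Fluctuations.* The first term of (A.15) contributes
$$(\mathbb P_{\mathcal B}-\mathbb P)\{\mathbb P_J(\hat v\dot\ell x')\hat H_J^{-1}x\psi(\tilde e)\}$$
to $\mathbb P(\hat v\Psi)-E_{\mathcal B}\mathbb P(\hat v\Psi)$. This is $o_p(n^{-1/2})$, because $\mathbb P_J(fvx')=0$ implies $\mathbb P_J(\hat v\dot\ell x')=O(\delta^{2/3})$.

The second term contributes the centered version of $\sum_IR_I$. Here $I$ runs over the level-0 intervals, and $R_I=\mathbb P(1_I\hat v\sum_m\varpi_mc_m\hat s_m)$ depends only on the measurements of $\mathcal B$ in $I$. By (A.13), $\|R_I\|_2\le C\delta^2n^{r/10}/k_0$. Lemma 2 bounds the variance of the sum by $C\delta^4n^{r/5}/k_0=o(\delta^4/L^4)$.

Finally, $\Psi=\psi(e)$ when $|\tilde e|\ge a$, and $\mathbb P1(|\tilde e|<a)=O(\delta)$. Hence
$$E_{\mathcal B}\mathbb P|\hat v\Psi-v\psi(e)|^2\le C(\delta^{4/3}+\delta L^2n^{r/5})\to0.$$
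It follows that $(\mathbb P_{\mathcal C}-\mathbb P)(\hat v\Psi)=\mathbb P_{\mathcal C}v\psi(e)+o_p(n^{-1/2})$.

Insert these bounds and (A.16) into (A.11), and use $\hat K=K+o_p(1)$. Averaging over the four permutations completes the proof. □

PROOF OF THEOREM 4. Put $G_j=\mathbb P_j(f\hat v_{j+1}x')$ and $Q_j=G_jH_j^{-1}$. Apply (A.10) successively for $j=J,\ldots,0$, each time conditioning on the parts already used. With high probability, every $\hat v_j$ is bounded, and $\hat G_j-G_j$ and $\hat H_j-H_j$ are $O(h_j^{1/2})$.

In particular, $\hat v_J=\bar v_J+O(h_J^{1/2})$. Since $\mathbb P_j(f\bar v_Jx')=0$ for $j\le J$, induction gives $\hat v_0=\bar v_J+O(h_J^{1/2})$. Moreover, by (A.10),

$$\begin{aligned}\mathbb P_j(f\hat v_jx')&=(Q_j\hat H_j-\hat G_j)\hat H_j^{-1}H_j\\&=-(\mathbb P_{S_j,j}-\mathbb P_j)\{\kappa_{h_j}(\hat v_{j+1}-Q_jx)x'\}+O(h_j).\end{aligned}\tag{A.17}$$

Let $w_0=u_0$ and $w_j=u_j-u_{j-1}$. For $j\ge1$, we have $\mathbb P_{j-1}(fxx'w_j)=0$, while $\hat v_0-\hat v_j$ is a level-$(j-1)$ step function times $x$. Hence $\mathbb Pf\hat v_0x'w_j=\mathbb Pf\hat v_jx'w_j$ for all $j$.

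Integrate (A.17) against $w_j$ and apply Chebyshev's inequality in $S_j$. This gives
$$\mathbb Pf\hat v_0x'w_j=O_p\big[\{(nh_j)^{-1/2}+h_j\}\sup_t|w_j|\big]=O_p(h_j\sup_t|w_j|),$$
because $h_j\ge\delta\ge n^{-1/3}$. For $j=0$, the bound is $O_p(\delta^2)=o_p(n^{-1/2})$. For $j\ge1$, (A.9) shows that it is
$$O_p\{n^{-1/2}(NL)^{1/2}k_0^{1/2-r}\}=o_p(n^{-1/2}),$$
since $k_0\ge(n/L)^{1/3}$. Also $|u-u_J|\le Ck_J^{-r}=o(n^{-1/2})$. As $J$ is bounded, $\mathbb Pf\hat v_0x'u=o_p(n^{-1/2})$.

By (A.2), $\mathbb P\hat v_0\psi(\tilde e)=(\mathbb Pf\hat v_0z')b+o_p(n^{-1/2})$. Next, $\mathbb P|\hat v_0\psi(\tilde e)-\bar v_J\psi(e)|^2\le C(h_J+\delta)$, so
$$(\mathbb P_{\mathcal C}-\mathbb P)\hat v_0\psi(\tilde e)=\mathbb P_{\mathcal C}\bar v_J\psi(e)+o_p(n^{-1/2}).$$
Finally, $\hat K=\bar K+o_p(1)$, where $\bar K=\mathbb Pf\bar v_J\bar v_J'\succeq K$. Equation (A.11) and averaging yield
$$\hat\beta^\ddagger-\beta=\bar K^{-1}\mathbb P_n\bar v_J\psi(e)+o_p(n^{-1/2})$$
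uniformly over $\mathcal P_r^0$. This proves the rate.

For a fixed law, step functions approximate the bounded function $Q^*$ in $L_2$. Hence $\mathbb P|\bar v_J-v|^2\to0$, and (2.4) follows. □
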